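\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Vs}{\mathsf{V}}
\newcommand{\Us}{\mathsf{U}}
\newcommand{\Ws}{\mathbf{W}}
\newcommand{\Cs}{\mathbf{C}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
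\newcommand{\cone}{\operatorname{cone}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\soc}{\operatorname{soc}}

\begin{document}
\title{Poincar\'e Series for Modular Tensor Invariants\\ and Representation Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over $\CC$, the Poincar\'e series for the invariants of a finite group $\GG$ in the tensor algebra of a module $\Vs$ is a quotient of two determinants. We determine how much of this survives in characteristic $p$. The series is rational for every $\Vs$ if and only if the Sylow $p$-subgroups of $\GG$ are cyclic. It is algebraic for every $\Vs$ if and only if they are cyclic or Klein four-groups. Every group of wild representation type has a module whose series is not even D-finite. The same construction gives a negative answer to Meng's question of whether the dimensions of the nonprojective parts of tensor powers always have a D-finite generating function.
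\end{abstract}

\noindent\textbf{MSC Numbers (2020)}: 20C20, 16W22, 20J06, 05A15\\
\textbf{Keywords}: tensor invariants, Poincar\'e series, Green ring, representation type, D-finite series

\section{Introduction}

Fix a finite group $\GG$ and a field $\kk$. Modules are finite-dimensional over $\kk$ unless we say otherwise. To two $\GG$-modules $\Us$ and $\Vs$ we attach the \emph{Poincar\'e series}
\begin{equation}\label{eq:ps}
\mm_\Vs^\Us(t)=\sum_{n\ge0}\dim\Hom_\GG(\Us,\Vs^{\ot n})\,t^n .
\end{equation}
When $\Us$ is the trivial module $\kk$ we write $\mm^0_\Vs(t)$. This is the Poincar\'e series for the $\GG$-invariants in the tensor algebra $\mathsf T(\Vs)=\bigoplus_{n\geq 0}\Vs^{\ot n}$.

Suppose that $\kk=\CC$ and that $\Us=\GG^\mu$ is irreducible. Then \eqref{eq:ps} counts walks on the representation graph of $\Vs$, whose adjacency matrix $\mathrm A$ records the effect of tensoring the irreducible modules with $\Vs$. For $\Vs$ faithful and self-dual, Benkart \cite[Thm.~2.1]{B} proved that
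\begin{equation}\label{eq:benkart}
\mm^{\Us}_\Vs(t)=\frac{\det(\mathrm M^\mu)}{\det(\mathrm I-t\mathrm A)}=\frac{\det(\mathrm M^\mu)}{\prod_{g}(1-\chi_\Vs(g)t)}.
\end{equation}
Here $g$ runs over conjugacy class representatives, and $\mathrm M^\mu$ is obtained from $\mathrm I-t\mathrm A$ by putting the coordinate vector of the trivial module in column $\mu$. Benkart and Moon \cite{BM} removed both hypotheses on $\Vs$. A formula of Molien type for $\mm^0_\Vs(t)$ is due to Dicks and Formanek \cite{DF} (see also \cite{ADF}), and there are extensions to pairs of groups \cite{JWZ} and to semisimple Hopf algebras \cite{FM}. All of these results for finite groups and Hopf algebras rest on complete reducibility, and all of them produce rational functions.

When the characteristic $p$ of $\kk$ divides $|\GG|$, attention has centered on the \emph{core series} $\sum_n\dim\core(\Vs^{\ot n})\,t^n$, where $\core(Y)$ is what remains of $Y$ after its projective summands are deleted. For a $p$-group the two problems are closely linked, because counting dimensions in an injective hull of $Y$ gives
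\begin{equation}\label{eq:core}
|\GG|\dim Y^\GG=\dim Y+\dim\core(\Omega^{-1}\kk\ot Y),
\end{equation}
where $\Omega$ is the syzygy operator. The following is known.
\begin{itemize}
\item Benson and Symonds \cite[Conj.~13.3]{BS} conjectured that the core series is always rational.
\item Chirvasitu, Hudson and Upadhyay \cite{CHU} proved that it is algebraic if the nonprojective indecomposable summands of the modules $\Vs^{\ot n}$ lie in finitely many $\Omega$-orbits. They also treat $\Hom_\GG(\Us,-)$ for simple $\Us$.
\item Meng \cite{Me}, working with abelian $p$-groups, disproved the conjecture and found a transcendental core series. That paper ends by asking whether every core series is D-finite.
\end{itemize}
Recall that a power series is \emph{D-finite} if it satisfies a nonzero linear differential equation with polynomial coefficients. Equivalently, its coefficients are \emph{P-recursive}, meaning that they satisfy a nonzero linear recurrence with polynomial coefficients \cite[Sec.~6.4]{St}. A series is \emph{D-algebraic} if it satisfies a nonzero polynomial differential equation. Thus
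\[
\text{rational}\ \Rightarrow\ \text{algebraic}\ \Rightarrow\ \text{D-finite}\ \Rightarrow\ \text{D-algebraic},
\]
and each class is closed under linear combinations and under rescaling of $t$.

The purpose of this paper is to locate the series \eqref{eq:ps} in this hierarchy for arbitrary finite groups and fields. Theorem \ref{T:main} identifies exactly the groups for which they are always rational, and exactly the groups for which they are always algebraic. It also shows that D-finiteness fails for every group of wild representation type, and Corollary \ref{C:core} answers Meng's question. One case is left undecided: we do not know whether the series are always D-finite when $p=2$ and the Sylow subgroups are nonabelian dihedral, semidihedral or quaternion.

Several ideas come from earlier work. Section \ref{S:tame} uses almost split sequences to count summands, as in \cite{BP}, together with the Benson--Carlson quotient of the Green ring \cite{BC}, which Archer \cite{Ar} studied for dihedral groups. Transcendence there is caused by two independent invertible classes, as it is in Meng's example. The modules in Section \ref{S:wild} are modeled on vector bundles on a nonreduced projective curve. They were suggested by Rickard's Mayer--Vietoris sequence \cite{R2}, the gluing construction of \cite{BBC}, and the realization theorem of \cite{BPe}. Ruling out P-recursiveness by a congruence is a method of Garrabrant and Pak \cite{GP}. For the infinite group $\mathsf{SL}_2$ in characteristic $p$, fractal behavior of tensor powers was found in \cite{CEOT}.

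\section{Poincar\'e series and Sylow subgroups}

\subsection{Poincar\'e series in positive characteristic}

\begin{thm}\label{T:main}
Let $\GG$ be a finite group, let $\kk$ be a field of characteristic $p>0$, and let $\PP$ be a Sylow $p$-subgroup of $\GG$.
\begin{itemize}
\item[{\rm(a)}] The series $\mm^0_\Vs(t)$ is rational for every $\Vs$ if and only if $\PP$ is cyclic. In that case all the series $\mm^\Us_\Vs(t)$ are rational, and they are given by \eqref{eq:det} below.
\item[{\rm(b)}] The series $\mm^0_\Vs(t)$ is algebraic for every $\Vs$ if and only if $\PP$ is cyclic or a Klein four-group. In that case all the series $\mm^\Us_\Vs(t)$ are algebraic.
\item[{\rm(c)}] Assume that $\PP$ is not cyclic, Klein four, dihedral, semidihedral or generalized quaternion. Then some series $\mm^0_\Vs(t)$ is not D-finite, and some series $\mm^\Us_\Vs(t)$ is not D-algebraic.
\end{itemize}
The modules $\Vs$ for which $\mm^0_\Vs(t)$ fails to be rational, algebraic or D-finite can be chosen faithful and defined over $\FF_p$.
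\end{thm}

The hypothesis of (c) says that $\GG$ has wild representation type in characteristic $p$ \cite{BD}. For odd $p$ the theorem is a dichotomy: either all the series of $\GG$ are rational, or one of them is not D-finite.

\begin{proof}
We reduce the theorem to the statements proved in the rest of the paper. The series \eqref{eq:ps} do not change when scalars are extended. Hence positive results may be proved over an algebraically closed field, and examples defined over $\FF_p$ serve for every $\kk$. The positive results are Propositions \ref{P:cyc} and \ref{P:klein}.

Let $\PP$ be as in (c). Since $\PP$ is neither cyclic nor generalized quaternion, it has a subgroup $\EE\cong\Cs_p\times\Cs_p$, where $\Cs_n$ denotes a cyclic group of order $n$. Suppose $p=2$. By a lemma of Suzuki, a $2$-group with a self-centralizing four-subgroup is Klein four, dihedral or semidihedral \cite[Sec.~1]{Ber}. So $\EE$ lies in an abelian subgroup of order $8$. Thus $\GG$ has a subgroup
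\begin{equation}\label{eq:wildlist}
\Cs_p\times\Cs_p\ \ (p\text{ odd}),\qquad \Cs_4\times\Cs_2\ \ (p=2),\qquad\text{or}\qquad \Cs_2^{3}\ \ (p=2),
\end{equation}
and (c) follows from Theorem \ref{T:wild}.

Every remaining noncyclic $\PP$ is a Klein four-group or contains a nonabelian group of order $8$. Theorem \ref{T:tame} supplies an irrational series in the first case and a transcendental one in the second. Together with (c), this proves the ``only if'' parts of (a) and (b).
\end{proof}

We use the following notation; see \cite{Be} for background. The Green ring $a(\GG)$ has the indecomposable modules as a $\ZZ$-basis, with product given by $\ot$. Let $\tau_\GG:a(\GG)\to\ZZ$ be the additive map with $\tau_\GG(Y)=\dim Y^\GG$. The coefficients in \eqref{eq:ps} are then $\tau_\GG(\Us^*\Vs^n)$. For a subgroup $\QQ$, Frobenius reciprocity reads
\begin{equation}\label{eq:frob}
\tau_\GG\big((\Ind_\QQ^\GG x)\,y\big)=\tau_\QQ\big(x\,\Res^\GG_\QQ y\big).
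\end{equation}
Put $\nu=[N_\GG(\QQ):\QQ]$. Mackey's formula gives
\begin{equation}\label{eq:mackey}
\Res^\GG_\QQ\Ind_\QQ^\GG Y\cong Y^{(1)}\oplus\dots\oplus Y^{(\nu)}\oplus Y',
\end{equation}
where each $Y^{(i)}$ is a twist of $Y$ by an automorphism of $\QQ$, and $Y'$ is a sum of modules induced from proper subgroups of $\QQ$. Tate cohomology is denoted by $\Hh^*$. For a cohomology class $\zeta$ of degree $|\zeta|$, we let $\cone(\zeta)$ be the cone of $\zeta:\Omega^{|\zeta|}\kk\to\kk$ in the stable module category.

\subsection{Examples}

For the symmetric group $\mathbf S_n$, all the series are rational precisely when $n<2p$. If $p$ is odd and $n\ge2p$, or if $p=2$ and $n\ge6$, then some $\mm^0_\Vs(t)$ is not D-finite. In characteristic $2$, the groups $\mathbf S_4$ and $\mathbf S_5$ have transcendental series, while all the series of the alternating groups $\mathbf A_4$ and $\mathbf A_5$ are algebraic. The binary tetrahedral, octahedral and icosahedral groups of the McKay correspondence have only rational series when $p\neq2$, and each has a transcendental series when $p=2$.

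\subsection{Cyclic Sylow subgroups}

If $\PP$ is cyclic, then by D.~G.~Higman's theorem there are only finitely many indecomposable modules $\GG^\lambda$. Let $\GG^0=\kk$, and define $\mathrm A=(a_{\mu,\lambda})$ by $\GG^\mu\ot\Vs\cong\bigoplus_\lambda a_{\mu,\lambda}\GG^\lambda$. The argument of \cite{B} carries over to this larger graph.

\begin{prop}\label{P:cyc}
Assume $\PP$ is cyclic. Let $\mathrm M^\Us$ be $\mathrm I-t\mathrm A$ with column $0$ replaced by the vector $\underline h=(\dim\Hom_\GG(\Us,\GG^\mu))_\mu$. Then
\begin{equation}\label{eq:det}
\mm^\Us_\Vs(t)=\frac{\det(\mathrm M^\Us)}{\det(\mathrm I-t\mathrm A)}.
\end{equation}
\end{prop}

\begin{proof}
The series $y_\mu=\sum_n\dim\Hom_\GG(\Us,\GG^\mu\ot\Vs^{\ot n})t^n$ satisfy $(\mathrm I-t\mathrm A)\underline y=\underline h$. Solve for $y_0$ by Cramer's rule.
\end{proof}

\subsection{Klein four Sylow subgroups}

Call a sequence $(\beta_j)_{j\in\ZZ}$ \emph{recurrent} if both $\sum_{j\ge0}\beta_jz^j$ and $\sum_{j\ge0}\beta_{-j}z^j$ are rational. This property passes to subsequences along arithmetic progressions. By finite generation of cohomology and Tate duality, $j\mapsto\dim\Hh^j(\GG,Y)$ is recurrent for every module $Y$. The next lemma is a version of the algebraicity principle of \cite{CHU}.

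\begin{lemma}\label{L:diag}
Let $F(z,t)=\sum_np_n(z)t^n$ be a rational function, where $p_n$ is a Laurent polynomial with exponents in $[-c(n+1),c(n+1)]$ for a fixed integer $c\geq 1$. If $(\beta_j)$ is recurrent, then $\sum_n\big(\sum_j\beta_j\,[z^j]p_n\big)t^n$ is algebraic.
\end{lemma}

\begin{proof}
The rational power series $(zt)^cF(z^{-1},(zt)^c)\sum_{j\ge0}\beta_jz^j$ has diagonal
\[
\sum_n\Big(\sum_{j\ge0}\beta_j[z^j]p_n\Big)t^{c(n+1)}.
\]
The diagonal of a rational power series in two variables is algebraic \cite[Thm.~6.3.3]{St}. The terms with $j<0$ are handled in the same way.
\end{proof}

\begin{prop}\label{P:klein}
If $p=2$ and $\PP$ is a Klein four-group, then every $\mm^\Us_\Vs(t)$ is algebraic.
\end{prop}

\begin{proof}
Take $\kk$ algebraically closed. By the results of Ba\v sev and Conlon \cite{Co}, the nonprojective indecomposable $\PP$-modules are the $\Omega^j\kk$ for $j\in\ZZ$, and modules $V_{r,\lambda}\cong\Omega V_{r,\lambda}$ of dimension $2r$ for $r\ge1$ and $\lambda\in\mathbb P^1(\kk)$. Moreover, every nonprojective indecomposable summand of $V_{r,\lambda}\ot V_{r',\lambda'}$ is some $V_{r'',\lambda}$ with $r''\le\max(r,r',2)$. Hence only finitely many $V_{r,\lambda}$ occur in the restrictions of the modules $\Vs^{\ot n}$ to $\PP$.

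Every $\GG$-module $Y$ is a summand of $\Ind_\PP^\GG\Res^\GG_\PP Y$, and induction commutes with $\Omega$ up to projectives. So the nonprojective indecomposable summands of the $\Vs^{\ot n}$ lie in finitely many $\Omega$-orbits. Choose representatives $Y_1=\kk,Y_2,\dots,Y_r$ among these summands, and choose a matrix $\mathrm A(z)$ of Laurent polynomials such that $Y_i\Vs=\sum_l\mathrm A(\Omega)_{il}Y_l$ modulo projectives. Then $\Vs^n=\sum_l(\mathrm A(\Omega)^n)_{1l}Y_l$ modulo projectives.

Let $\chi_Y$ be the Brauer character of $Y$, and set $\psi(Y)=\tau_\GG(Y)-|\GG|^{-1}\sum_g\chi_Y(g)$, where $g$ runs over the elements of odd order. The function $\psi$ vanishes on projective modules, and
\[
\mm^\Us_\Vs(t)=\frac1{|\GG|}\sum_g\frac{\overline{\chi_\Us(g)}}{1-\chi_\Vs(g)t}+\sum_{n\ge0}\psi(\Us^*\Vs^n)t^n .
\]
The cohomology sequence of a projective cover gives $\psi(\Omega^{j+1}Y)+\psi(\Omega^jY)=\dim\Hh^{-j}(\GG,Y)$. Therefore $j\mapsto\psi(\Omega^j(\Us^*\ot Y_l))$ is recurrent for each $l$. Now apply Lemma \ref{L:diag} to the entries of $(\mathrm I-t\mathrm A(z))^{-1}$.
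\end{proof}

\section{Poincar\'e series for the groups of tame type}\label{S:tame}

\begin{thm}\label{T:tame}
Let $p=2$. If $\GG$ contains a Klein four-group, then some $\mm^0_\Vs(t)$ is irrational. If $\GG$ contains a dihedral or quaternion group of order $8$, then some $\mm_\Vs^0(t)$ is transcendental. In each case $\Vs$ can be chosen faithful, self-dual, and defined over $\FF_2$.
\end{thm}

Let $\QQ$ be the subgroup in question. The modules we construct are defined over $\FF_2$, but we compute over an algebraically closed field $\kk$.

\subsection{A difference of two Poincar\'e series}

The indecomposable $\QQ$-modules of even dimension span an ideal $\mathcal N$ of $a(\QQ)$ \cite{BC}. It contains all modules induced from proper subgroups. We write $\equiv$ for congruence modulo $\mathcal N$, and call a module $Y$ \emph{invertible} if $YY^*\equiv1$. A tensor product of odd-dimensional modules has an odd-dimensional indecomposable summand, so an invertible module has exactly one such summand. The classes of invertible modules therefore form a group, whose elements are distinct basis elements of $a(\QQ)/\mathcal N$. This group contains the class $\Omega$ of $\Omega\kk$. The multiplicity $[Y:\Omega\kk]$ of $\Omega\kk$ as a direct summand of $Y$ depends only on $Y$ modulo $\mathcal N$.

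Let $J=\Omega\kk$ be the radical of $\kk\QQ$. There is an almost split sequence \cite[Prop.~V.5.5]{ARS}
\begin{equation}\label{eq:ar}
0\to\Omega\kk\to X\to\Omega^{-1}\kk\to0,\qquad X=(J/\soc J)\oplus\kk\QQ .
\end{equation}
Put $A=\Omega\kk\oplus\Omega^{-1}\kk$. For indecomposable $Y$, the functor $\Hom_\QQ(Y^*,-)$ keeps \eqref{eq:ar} exact unless $Y\cong\Omega\kk$, in which case the cokernel on the right has dimension one. Hence for all $Y$,
\begin{equation}\label{eq:count}
\tau_\QQ\big((A-X)Y\big)=[Y:\Omega\kk].
\end{equation}

\begin{lemma}\label{L:diff}
Let $B\ne0$ be a self-dual $\QQ$-module whose isomorphism class is fixed by $\operatorname{Aut}(\QQ)$. Then $\Vs_+=\Ind_\QQ^\GG(B\ot A)$ and $\Vs_-=\Ind_\QQ^\GG(B\ot X)$ are faithful and self-dual, and
\[
\mm^0_{\Vs_+}(t)-\mm^0_{\Vs_-}(t)=\sum_{n\ge1}\nu^{n-1}c_nt^n,\qquad\text{where}\quad c_n=\sum_{i+j=n-1}[B^nA^iX^j:\Omega\kk].
\]
\end{lemma}

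\begin{proof}
The modules $A$ and $X$ are self-dual, and they have a nonzero free summand on each subgroup of order $2$. This gives the first assertion. They are also stable under $\operatorname{Aut}(\QQ)$, so \eqref{eq:mackey} shows that $\Res\Vs_+\equiv\nu BA$ and $\Res\Vs_-\equiv\nu BX$. Now apply \eqref{eq:frob} and \eqref{eq:count} to the identity
\[
\Vs_+^n-\Vs_-^n=\Ind_\QQ^\GG\big(B(A-X)\big)\sum_{i+j=n-1}\Vs_+^i\Vs_-^j.\qedhere
\]
\end{proof}

It remains to choose $B$ so that $\sum c_nt^n$ is irrational or transcendental, as required. Put $\omega=(1-4t^2)^{-1/2}$. We will use the expansions
\begin{equation}\label{eq:walks}
\sum_it^i\,[z^0](z+z^{-1})^i=\omega,\qquad\sum_it^{i+1}\,[z^1](z+z^{-1})^i=\frac{\omega-1}2 .
\end{equation}
We also use the classical fact that $\sum\binom{2n}n^2t^n$ is transcendental. Indeed $\binom{2n}{n}^2\sim16^n/(\pi n)$, so this series grows logarithmically as $t\to1/16$, which an algebraic function cannot do.

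\subsection{The Klein four-group}

Here $\Omega^j\kk$ has dimension $2|j|+1$, so $\Omega$ has infinite order. Also $J/\soc J\cong\kk^2$, so $X\equiv2$. For $B=\kk$, formula \eqref{eq:walks} gives
\[
\sum_nc_nt^n=\frac{\omega-1}{2(1-2t)},
\]
which is irrational.

\subsection{The dihedral group of order 8}

For both nonabelian groups $\QQ$ of order $8$, the quotient $\EE$ of $\QQ$ by its center is a Klein four-group. Let $I_c$ be the inflation to $\QQ$ of the $\EE$-module $\Omega^c\kk$, and set $I=I_1$. Free $\EE$-modules inflate into $\mathcal N$. Hence $I$ is invertible and $I^c\equiv I_c$ for all $c\in\ZZ$. The module $I$ is stable under $\operatorname{Aut}(\QQ)$.

Now let $\QQ$ be dihedral, generated by involutions $s$ and $s'$, with central involution $z$. With $a=1+s$ and $b=1+s'$ we have $\kk\QQ=\kk\langle a,b\rangle/(a^2,b^2,abab-baba)$, and $1+z=ab+ba$ modulo $J^3$. Thus $J/\soc J\cong L\oplus L^*$, where $L$ has basis $a,ba,aba$ and $L^*$ has basis $b,ab,bab$. From this basis one reads off that $L$ restricts to $\Omega\kk$ on $\langle s,z\rangle$ and to $\Omega^{-1}\kk$ on $\langle s',z\rangle$ (compare \cite{CT}). Since $\dim L$ is odd, $\kk$ is a summand of $L\ot L^*$. Its complement is free on both four-subgroups, hence free by Chouinard's theorem. So $L$ is invertible, and $X\equiv L+L^{-1}$.

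The classes $\Omega,L,I$ generate a free abelian group of rank $3$. To see this, suppose $\Omega^iL^j\equiv I^c$. Then $I_c$ is a summand of a module whose restrictions to the two four-subgroups are $\Omega^{i+j}\kk$ and $\Omega^{i-j}\kk$, up to free summands. On the center that module is the sum of $\kk$ and a free module, whereas $I_c$ is trivial of dimension $2|c|+1$. So $c=0$, and then $i+j=i-j=0$.

Take $B=I\oplus I^*$. By \eqref{eq:walks}, $c_n=0$ for odd $n$, and
\[
c_{2n}=\binom{2n}n\,[t^{2n}]\frac{\omega(\omega-1)}2=\frac12\left(4^n\binom{2n}n-\binom{2n}n^2\right).
\]
The first term has an algebraic generating function and the second does not. Hence $\sum c_nt^n$ is transcendental.

\subsection{The quaternion group of order 8}

Let $\QQ$ be quaternion. Now $\Omega$ has order $4$, so we need a new invertible module. We have $H^*(\EE,\kk)=S=\kk[x,y]$ and
\[
\Hh^*(\QQ,\kk)=\kk[x,y,z^{\pm1}]/(x^2+xy+y^2,\ x^2y+xy^2),\qquad |x|=|y|=1,\quad|z|=4 .
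\]
In particular $x^2,y^2$ form a basis of $\Hh^2$, the class $\theta=x^2y$ spans $\Hh^3$, and $\Hh^1\cdot\Hh^{-1}=0$. We regard bounded complexes of $\QQ$-modules or $\EE$-modules as objects of the stable category of $\QQ$, by means of inflation and the exact tensor functor of \cite{R1}.

\emph{If $\theta\ot\mathrm{id}_Y=0$ in the stable category, then $Y\in\mathcal N$.} For if $Y$ had an odd-dimensional summand, then $\kk$ would be a summand of $Y\ot Y^*$, and this would force $\theta=0$. Here are two applications.
\begin{itemize}
\item[(i)] We have $X\equiv0$. The class of \eqref{eq:ar} spans $\Hh^{-1}=\kk\theta z^{-1}$, so $X$ is stably a shift of $\cone(\theta)$. Now $\theta$ is the Euler class of the sum of the real sign representations corresponding to $x,x,y$. Hence $\cone(\theta)$ is the cochain algebra $Y$ of the unit sphere in that representation, and the unit $\kk\to Y$ kills $\theta$. The identity of $Y$ factors as $\kk\ot Y\to Y\ot Y\to Y$, so $\theta\ot\mathrm{id}_Y=0$.
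\item[(ii)] If $Y\in D^b(\kk\EE)$ and the hypercohomology $H^*(\EE,Y)$ is concentrated in three consecutive degrees, then $Y\equiv0$. Indeed, the minimal injective resolution of $Y$ has terms $\kk\EE\ot H^i(\EE,Y)$, so $\Hom(Y,Y[3])=0$.
\end{itemize}

Let $\mathfrak a=(x^2,y^2)\subset S$, and let $\mathfrak a_n$ be the ideal $\mathfrak a^n$, regraded so that its generators $\varepsilon_i=x^{2(n-i)}y^{2i}$ $(0\le i\le n)$ have degree $0$. The relations $y^2\varepsilon_i=x^2\varepsilon_{i+1}$ give a free resolution of $\mathfrak a_n$ of length one. Their matrix defines a triangle
\begin{equation}\label{eq:Zn}
\kk[-2]^{n}\to\kk^{n+1}\to Z_n\to\kk[-1]^n
\end{equation}
in $D^b(\kk\EE)$, and $H^*(\EE,Z_n)=\mathfrak a_n$. Let $M$ be the $\QQ$-module without projective summands that represents $Z_1$. It is stable under $\operatorname{Aut}(\QQ)$, because $x^2,y^2$ form a basis of $\Hh^2$.

\begin{lemma}\label{L:quat}
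The module $M$ is invertible. If $\Omega^iI^jM^l\equiv1$, then $j=l=0$.
\end{lemma}

\begin{proof}
\emph{Invertibility.} The complex $Z_1$ has Euler characteristic $1$, so $Z_1^*\ot Z_1\cong\kk\oplus Y$, where $\kk$ corresponds to the identity map. By \eqref{eq:Zn}, the module $H^*(\EE,Z_1^*\ot Z_1)$ maps onto $\Hom_S(\mathfrak a_1,\mathfrak a_1)=S\cdot\mathrm{id}$, and the kernel is a shift of $\mathfrak a_1/\mathfrak a\mathfrak a_1\cong(S/\mathfrak a)^2$. Since $S/\mathfrak a$ lives in degrees $0,1,2$, we get $Y\equiv0$ from (ii).

\emph{Powers of $M$.} Let $C=C'\ot C''$, where $C'$ and $C''$ are the cones of $x^2,y^2:\kk[-2]\to\kk$ in $D^b(\kk\EE)$. Then $H^*(\EE,C)=S/\mathfrak a$, and $C\equiv0$ by (ii). We claim that
\begin{equation}\label{eq:CG}
Z_1\ot Z_n\cong Z_{n+1}\oplus C^{\oplus n}.
\end{equation}
Write $Y=Z_1\ot Z_n$. By \eqref{eq:Zn}, $H^*(\EE,Y)=\mathfrak a_1\ot_S\mathfrak a_n$, with Hilbert series $(2-t^2)(n+1-nt^2)/(1-t)^2$. The elements
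\[
\varepsilon_0\ot\varepsilon_0,\ \dots,\ \varepsilon_0\ot\varepsilon_n,\ \varepsilon_1\ot\varepsilon_n
\]
satisfy the relations of $\mathfrak a_{n+1}$. The elements $\kappa_i=\varepsilon_0\ot\varepsilon_{i+1}+\varepsilon_1\ot\varepsilon_i$ $(0\le i<n)$ are killed by $\mathfrak a$. Together they define a surjection $\mathfrak a_{n+1}\oplus(S/\mathfrak a)^n\to H^*(\EE,Y)$, and it is bijective because the Hilbert series agree.

By \eqref{eq:Zn}, the map on $\mathfrak a_{n+1}$ comes from a morphism $Z_{n+1}\to Y$. Each $\kappa_i:\kk\to Y$ extends to some $\kappa':C'\to Y$. As $y^2\kappa'$ vanishes on $\kk$, it equals $\gamma\pi$, where $\pi:C'\to\kk[-1]$ is the boundary map and $\gamma\in H^3(\EE,Y)$. Since $H^*(\EE,Y)$ is generated in degree $0$, we can write $\gamma=x^2\delta_1+y^2\delta_2$. Now $x^2\pi=0$, so $\kappa'-\delta_2\pi$ is killed by $y^2$ and extends to $C$. We have built a morphism $Z_{n+1}\oplus C^{\oplus n}\to Y$ that is bijective on hypercohomology. It is an isomorphism because $\EE$ is a $2$-group. This proves \eqref{eq:CG}, and hence $M^n\equiv Z_n$ for $n\ge0$.

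\emph{The order of $M$ is infinite.} Let $n\ge1$, and let $\alpha:\kk\to Z_n$ and $\beta:Z_n\to\kk$ be stable maps over $\QQ$. The restriction of $\beta$ to $\kk^{n+1}$ is a vector of scalars $\lambda_i$ with $\lambda_iy^2=\lambda_{i+1}x^2$ for $0\le i<n$, so it is zero. Thus $\beta$ factors through $\kk[-1]^n$, and $\beta\alpha\in\Hh^1\cdot\Hh^{-1}=0$. So $\kk$ is not a summand of $Z_n$.

\emph{Independence.} Suppose $\Omega^iI^jM^l\equiv1$. Taking fourth powers gives $M^n\equiv I^c$ with $n=4|l|$ and $c=\pm4j$. So $I_c$ is a summand of $M^{\ot n}$. Restrict to a cyclic subgroup of order $4$. There $x^2$ and $y^2$ vanish, so $M$ is stably $\kk^2\oplus\Omega\kk$, and the indecomposable summands of $M^{\ot n}$ have dimension $1$, $3$ or $4$. But the restriction of $I_c$ has $|c|$ indecomposable summands of dimension $2$. Hence $c=0$, and then $n=0$.
\end{proof}

Take $B=(I\oplus I^*)\ot(M\oplus M^*)$. By (i), $c_n=[B^nA^{n-1}:\Omega\kk]$. By Lemma \ref{L:quat} this vanishes for odd $n$, and
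\[
c_{2n}=4^{n-1}\binom{2n}n^2\qquad(n\ge1).
\]
So $\sum c_nt^n$ is transcendental, and Theorem \ref{T:tame} is proved.

\section{Poincar\'e series for the groups of wild type}\label{S:wild}

\begin{thm}\label{T:wild}
Let $\kk=\FF_p$, and assume $\GG$ has a subgroup $\QQ$ from the list \eqref{eq:wildlist}. Then there is a faithful module $\Vs$ for which $\mm^0_\Vs(t)$ is not D-finite. There are also modules $\Us,\Vs$ for which $\mm^\Us_\Vs(t)$ is not D-algebraic.
\end{thm}

The proof produces Pascal's triangle modulo $p$ from the tensor powers of a six-dimensional space with six operators, and then transfers this calculation to $\GG$-modules. Throughout the section, $\kk=\FF_p$.

\subsection{Pascal's triangle modulo $p$}

Let $\phi(n)$ be the number of $i$ such that $p\nmid\binom ni$. If $n=\sum n_jp^j$ in base $p$, then $\phi(n)=\prod_j(n_j+1)$ by \cite{Fi}. Hence $\Phi(t)=\sum_n\phi(n)t^n$ satisfies
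\begin{equation}\label{eq:mahler}
\Phi(t)=(1+2t+\dots+pt^{p-1})\,\Phi(t^p).
\end{equation}

\begin{lemma}\label{L:cong}
Let $\ell>p$ be prime. No P-recursive sequence $(a_n)$ with values in $\ZZ_{(\ell)}$ satisfies $a_n\equiv\phi(n)\pmod\ell$ for all $n$.
\end{lemma}

\begin{proof}
Suppose such a sequence satisfies $\sum_iq_i(n)a_{n+i}=0$ for $n\geq 0$, where the $q_i$ are integer polynomials, not all zero. Choose $n_0$ at which they do not all vanish, and let $\ell^e$ be the largest power of $\ell$ dividing every $q_i(n_0)$. Dividing by $\ell^e$ gives constants $c_0,\dots,c_r\in\FF_\ell$ with $c_r\ne0$ such that
\[
\sum_{i=0}^rc_i\,\phi(n+i)=0\ \text{ in }\FF_\ell\qquad\text{whenever }n\equiv n_0\pmod{\ell^{e+1}}.
\]
Fix $j$ with $p^j>r$, and take $n=p^jm-r$. We have $\phi(p^jm)=\phi(m)$, and $\phi(p^jm-i)=\phi(m-1)\phi(p^j-i)$ for $1\le i\le r$. The values of $\phi$ are units modulo $\ell$. So $\phi(m)/\phi(m-1)$ is constant modulo $\ell$ as $m\ge1$ runs through a certain residue class modulo $\ell^{e+1}$. That class contains an $m\equiv1\pmod{p^2}$, for which the ratio is $2$. It also contains an $m\equiv p\pmod{p^2}$, for which the ratio is $2/p$. Thus $\ell$ divides $2(p-1)$, which is impossible.
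\end{proof}

In particular $\Phi(t)$ is not rational. A power series $f$ satisfying a nontrivial equation $\sum_i r_i(t)f(t^{p^i})=0$ with $r_i\in\CC(t)$ is either rational or not D-algebraic \cite[Thm.~1.2]{ADH}. By \eqref{eq:mahler}, $\Phi(t)$ is therefore not D-algebraic.

\subsection{Graded spaces with six operators}

Let $\mathcal W$ be the category of finite-dimensional $\ZZ$-graded modules $W=\bigoplus_jW_j$ over the free algebra $\kk\langle e_1,\dots,e_6\rangle$, where each $e_i$ has degree $1$. This algebra is a graded Hopf algebra with the $e_i$ primitive. So $\mathcal W$ has duals and tensor products, with
\begin{equation}\label{eq:leibniz}
e_i(w\ot\tilde w)=e_iw\ot\tilde w+(-1)^jw\ot e_i\tilde w\qquad(w\in W_j).
\end{equation}
Set $\iota(W)=\dim\{w\in W_0\mid e_1w=\dots=e_6w=0\}$. Then $\dim\Hom_{\mathcal W}(X,W)=\iota(X^*\ot W)$.

Let $\Ws$ have basis $\mathsf u,\mathsf x,\mathsf y,\mathsf a,\mathsf b,\mathsf c$, of degrees $-1,0,0,1,1,2$. Define
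\[
e_1\mathsf u=\mathsf x,\quad e_2\mathsf u=\mathsf y,\quad e_3\mathsf x=\mathsf a,\quad e_4\mathsf y=\mathsf a,\quad e_5\mathsf b=\mathsf c,\quad e_6\mathsf a=\mathsf c,
\]
and let each $e_i$ kill the other five basis vectors.

\begin{prop}\label{P:gadget}
There are $X_1,X_2,X_3\in\mathcal W$ such that for all $n\geq0$,
\[
\iota(X_1^*\ot\Ws^{\ot n})-\iota(X_2^*\ot\Ws^{\ot n})+\iota(X_3^*\ot\Ws^{\ot n})=\phi(n).
\]
\end{prop}

\begin{proof}
The space $T=\Ws^{\ot n}$ has a basis of words of length $n$. Consider the subspaces
\[
Z=\{z\in T_0\mid e_5z=e_6z=e_3e_4z=0\},\qquad Z'=e_5T_{-1}+e_1e_2T_{-2}
\]
of $T_0$. We first show that $\dim Z/(Z\cap Z')=\phi(n)$.

Each $e_i$ is homogeneous for the grading by the number of letters $\mathsf u$. So $Z$ and $Z'$ are compatible with the decomposition $T_0=T'\oplus T''$, where $T'$ is spanned by the words of degree $0$ without $\mathsf u$, and $T''$ by those with $\mathsf u$. The words in $T'$ are the words in $\mathsf x,\mathsf y$. Every word in $T''$ contains one of $\mathsf a,\mathsf b,\mathsf c$.

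We claim that $Z\cap T''\subseteq e_5T_{-1}$. Fix $r\ge1$ positions to be filled from $\{\mathsf a,\mathsf b,\mathsf c\}$, and fix letters from $\{\mathsf u,\mathsf x,\mathsf y\}$ in the other positions. The resulting words span a direct summand of $T$ for the operators $e_5,e_6$, so it is enough to treat an element $z$ of degree $0$ in this summand with $e_5z=e_6z=0$. By the K\"unneth formula, the homology of $e_5$ on the summand is spanned by the word $w$ with $\mathsf a$ in all $r$ positions. This word lies in the lowest degree of the summand. So $z$ either lies in the image of $e_5$ or is a multiple of $w$. Since $e_6w\ne0$, the claim follows.

On $T'$ the operators $e_5$ and $e_6$ vanish. For $z\in T'$ and $i<j$, the part of $e_3e_4z$ with $\mathsf a$ in positions $i,j$ is the contraction of $z$ with $\mathsf x^*\ot\mathsf y^*-\mathsf y^*\ot\mathsf x^*$ in those positions. Hence $Z\cap T'$ is the space of symmetric tensors. Next, $Z'\cap T'$ is spanned by the images under $e_1e_2$ of the words with two letters $\mathsf u$ and all other letters in $\{\mathsf x,\mathsf y\}$. On such a word, $e_1e_2$ replaces the pair of $\mathsf u$'s by $\mathsf y\ot\mathsf x-\mathsf x\ot\mathsf y$. So $Z'\cap T'$ is the kernel of the multiplication map $T'\to\kk[\mathsf x,\mathsf y]$. Therefore $Z/(Z\cap Z')$ is the image of the symmetric tensors in $\kk[\mathsf x,\mathsf y]$. This image is spanned by the elements $\binom ni\mathsf x^i\mathsf y^{n-i}$, and it has dimension $\phi(n)$.

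It follows that $\phi(n)=\dim S_1-\dim S_2+\dim S_3$, where $S_1=Z$ and
\begin{align*}
S_2&=\{(v,v')\in T_{-1}\oplus T_{-2}\mid e_5v+e_1e_2v'\in Z\},\\
S_3&=\{(v,v')\in T_{-1}\oplus T_{-2}\mid e_5v+e_1e_2v'=0\}.
\end{align*}
Each $S_i$ is the solution space of a homogeneous linear system over the free algebra that does not depend on $n$. So it is the space of graded homomorphisms into $T$ from a fixed finitely generated graded module.

To make these three modules finite-dimensional, it suffices to find an $L$ such that every product of $L$ of the $e_i$ kills every $\Ws^{\ot n}$, and to factor out these products. Consider the matrix units of positive degree in $\operatorname{End}(\Ws)$, acting on $T$ by the graded Leibniz rule. Their span contains the $e_i$ and is closed under graded commutators. Each acts as a sum of square-zero operators that all commute or all anticommute, so its $p$th power is zero. By the usual straightening argument, the algebra they generate is spanned by ordered monomials with exponents less than $p$. The degrees of these monomials are bounded independently of $n$, and this provides $L$.
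\end{proof}

\subsection{From graded spaces to modules}

Let $R=H^*(\QQ,\kk)$, and abbreviate $\Hh^*(\QQ,Y)$ to $\Hh(Y)$. In this subsection, superscripts on graded spaces denote cohomological degree.

\begin{lemma}\label{L:data}
There are a $\QQ$-module $K$ and homogeneous $\operatorname{Aut}(\QQ)$-invariant classes $\zeta_1,\zeta_2,\xi\in R$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] The classes $\zeta_1,\zeta_2$ have the same positive even degree $h$, and $|\xi|$ is odd if $p$ is odd.
\item[{\rm(ii)}] The module $K\ot\cone(\zeta_1)\ot\cone(\zeta_2)$ is projective.
\item[{\rm(iii)}] In large degrees, $\Hh(K)$ agrees with a nonnegatively graded $R$-module $N$ that is free of finite rank over $\kk[\zeta_1,\zeta_2]$ and satisfies $\xi N\ne0$ and $\xi^2N=0$.
\item[{\rm(iv)}] The class $\xi\zeta_2$ restricts to zero on every proper subgroup of $\QQ$.
\end{itemize}
\end{lemma}

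\begin{proof}
In each case $R$ is Cohen--Macaulay. We use Carlson's theorem that the tensor product of the cones of a homogeneous system of parameters is projective \cite[II, Sec.~5.9]{Be}.

If $\QQ=\Cs_p\times\Cs_p$, then $R=\Lambda(x_1,x_2)\ot\kk[u_1,u_2]$, where $u_i$ is the Bockstein of $x_i$. Let $\zeta_1,\zeta_2$ be suitable powers of the two Dickson invariants in $\kk[u_1,u_2]$, and put
\[
\xi=(u_1x_2-u_2x_1)(u_1^pu_2-u_1u_2^p)^{p-2}.
\]
Both expressions in parentheses transform by the determinant, so $\xi$ is invariant. Both vanish on cyclic subgroups. Take $K=\kk$ and $N=R$.

If $\QQ=\Cs_4\times\Cs_2$, then $R=\kk[\xi,y,u]/(\xi^2)$ with $|\xi|=|y|=1$ and $|u|=2$. The class $\xi$ is invariant, being the only nonzero class of degree one with square zero. Let $\zeta_2$ be a suitable power of $y(y+\xi)$, and let $\zeta_1$ be a suitable power of the product of the $\operatorname{Aut}(\QQ)$-conjugates of $u$. Each conjugate equals $u$ modulo $(\xi,y)$, so $\zeta_1,\zeta_2$ form a system of parameters. Property (iv) holds because each nonzero class of degree one divides $\xi\zeta_2$. Again take $K=\kk$ and $N=R$.

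If $\QQ=\Cs_2^3$, let $d_4,d_6,d_7$ be the Dickson invariants, indexed by degree. They form a system of parameters, and $d_7$ is the product of the nonzero linear forms. Take $\xi=d_4$, $\zeta_1=d_6^7$, $\zeta_2=d_7^6$, $K=\cone(\xi^2)$, and $N=R/(\xi^2)$.
\end{proof}

The subscripts $1$, $2$, $12$ on an $R$-module indicate that $\zeta_1$, $\zeta_2$, or both have been inverted. These localizations depend only on the large degrees of the module. By (iii), we have $N_1\cap N_2=N$ inside $N_{12}$. The quotient $\overline N=N_{12}/(N_1+N_2)$ has a basis consisting of the elements $\zeta_1^{-a}\zeta_2^{-b}\eta$, where $a,b\ge1$ and $\eta$ runs through a homogeneous basis of $N$ over $\kk[\zeta_1,\zeta_2]$. The module $(\xi N_1\cap\xi N_2)/\xi N$ is finitely generated and killed by powers of $\zeta_1$ and $\zeta_2$, so it is finite-dimensional. Finally, $\xi N$ is nonzero in infinitely many degrees. We may therefore fix $s\geq1$ such that
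\begin{equation}\label{eq:s}
\xi N^s\ne0,\qquad\text{and for all }r\ge s-1:\quad\overline N^{\,r}=0,\quad(\xi N_1\cap\xi N_2)^{r+|\xi|}=\xi N^r .
\end{equation}
Next fix an integer $D>s+|\xi|$, and set
\[
f_i=\zeta_1^{-iD}\zeta_2^{-(7-i)D}\quad(1\le i\le6),\qquad d=7Dh-|\xi| .
\]
Then $\xi f_i$ has degree $-d$, we have $d>s+|\xi|$, and $d$ is odd if $p$ is odd. Elements of $N$ of degree less than $D$ involve only exponents of $\zeta_1,\zeta_2$ less than $D$. So the basis of $\overline N$ shows that, for $r\le s$,
\begin{equation}\label{eq:inj}
\text{the map }\ (N^{r+|\xi|})^{\oplus 6}\to\overline N,\quad(n_i)\mapsto\textstyle\sum_if_in_i,\ \text{ is injective}.
\end{equation}

For $W\in\mathcal W$, place $W_j$ in cohomological degree $dj$. We say that a $\QQ$-module $M$ has \emph{type} $W$ if there are degree-preserving linear maps $\alpha_a:W\to\Hh(M)_a$, for $a=1,2$, that induce isomorphisms $R_a\ot W\to\Hh(M)_a$ and satisfy
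\begin{equation}\label{eq:type}
\alpha_2(w)=\alpha_1(w)+\sum_{i=1}^6\xi f_i\,\alpha_1(e_iw)\qquad\text{modulo }\xi^2\Hh(M)_{12}.
\end{equation}
In that case, cup product with $\alpha_a$ gives isomorphisms
\begin{equation}\label{eq:kunneth}
\Hh(Y)_a\ot W\ \cong\ \Hh(Y\ot M)_a
\end{equation}
for every module $Y$. This holds for $Y=\kk$ by definition, and it follows in general by the five lemma, since $\kk$ is the only simple $\QQ$-module.

\begin{lemma}\label{L:type}
Every $W\in\mathcal W$ is the type of some $\QQ$-module. If $M$ and $\widetilde M$ have types $W$ and $\widetilde W$, then $M\ot\widetilde M$ has type $W\ot\widetilde W$, and every twist of $M$ by an automorphism of $\QQ$ has type $W$.
\end{lemma}

\begin{proof}
Choose $j_0$ larger than every $j$ with $W_j\neq0$, and put $n_j=6D(j_0-j)$. Let $F_0$ be the graded free $R$-module on two copies of $W$, where the copies $w',w''$ of $w\in W_j$ have degree $dj+hn_j$. Let $F_1$ be free on one copy of $W$, with $W_j$ in degree $dj+2hn_j$. Define a degree-preserving map $F_1\to F_0$ by
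\begin{equation}\label{eq:pres}
w\ \longmapsto\ \zeta_1^{n_j}w''-\zeta_2^{n_j}w'-\sum_i\xi f_i\,\zeta_1^{6D}\zeta_2^{n_j}(e_iw)'\qquad(w\in W_j).
\end{equation}
After cancellation no negative exponents remain, so the coefficients lie in $R$. This matrix of cohomology classes defines a stable map between direct sums of modules $\Omega^m\kk$. Let $M$ be its cone.

When $\zeta_1$ is inverted, the block of the matrix belonging to the $w''$ is invertible. When $\zeta_2$ is inverted, the block belonging to the $w'$ is triangular with invertible diagonal. In both cases the map is split injective. So $\Hh(M)_1$ is free on the $w'$, and $\Hh(M)_2$ is free on the $w''$. Set $\alpha_1(w)=\zeta_1^{-n_j}w'$ and $\alpha_2(w)=\zeta_2^{-n_j}w''$. Dividing \eqref{eq:pres} by $(\zeta_1\zeta_2)^{n_j}$ gives \eqref{eq:type}.

For the tensor product, use the maps $w\ot\tilde w\mapsto\alpha_a(w)\tilde\alpha_a(\tilde w)$. They induce isomorphisms by \eqref{eq:kunneth}. Multiply the two relations \eqref{eq:type} and discard the multiples of $\xi^2$. For $w\in W_j$, moving $\xi f_i$ past $\alpha_1(w)$ introduces the sign $(-1)^j$, which is the sign in \eqref{eq:leibniz}. So \eqref{eq:type} holds for $W\ot\widetilde W$. The last assertion holds because $\zeta_1,\zeta_2,\xi$ are invariant.
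\end{proof}

We now recover $\iota(W)$ from the cohomology of a module of type $W$. Define
\[
\mathsf e=\prod_{\HH}\big(p-\kk[\QQ/\HH]\big)\in a(\QQ),
\]
where $\HH$ runs over the maximal subgroups of $\QQ$. This element restricts to zero on every proper subgroup, so it annihilates every module induced from a proper subgroup. Expanding the product shows that $\mathsf e$ is a power of $p$ plus an integer combination of modules $\kk[\QQ/\HH]$ with $\HH\ne\QQ$. We extend $\dim\Hh^r$ additively to $a(\QQ)$.

\begin{prop}\label{P:detect}
There are an integer $c>0$ and a recurrent sequence of integers $(\beta_j)$ such that, for every $W\in\mathcal W$ and every module $M$ of type $W$,
\[
\dim\Hh^s(\mathsf eKM)=c\,\iota(W)+\sum_j\beta_j\dim W_j .
\]
\end{prop}

\begin{proof}
\emph{Step 1: the Mayer--Vietoris sequence} (compare \cite{R2}). For $a=1,2$, choose a chain of modules $\kk=L_{a,0}\subset L_{a,1}\subset\cdots$ in which $L_{a,m}$ is stably $\Omega^{-mh}\kk$ and each inclusion represents $\zeta_a$. Let $L_a$ be the infinite-dimensional union. Tate cohomology commutes with direct limits, so tensoring with $L_a$ inverts $\zeta_a$ in cohomology. There is an exact sequence
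\[
0\to\kk\to L_1\oplus L_2\to L_1\ot L_2\to(L_1/\kk)\ot(L_2/\kk)\to0,
\]
and $L_a/\kk$ is filtered by modules that are stably shifts of $\cone(\zeta_a)$. Suppose $Y\ot\cone(\zeta_1)\ot\cone(\zeta_2)$ is projective. Then the tensor product of $Y$ with the last term has no Tate cohomology, and we obtain a long exact sequence
\begin{equation}\label{eq:MV}
\cdots\to\Hh(Y)^r\to\Hh(Y)_1^r\oplus\Hh(Y)^r_2\to\Hh(Y)^r_{12}\to\Hh(Y)^{r+1}\to\cdots .
\end{equation}

Suppose also that $\xi^2$ kills $\Hh(Y)_{12}$. Apply \eqref{eq:MV} to $Y\ot M$, and use \eqref{eq:type} and \eqref{eq:kunneth}. The result is
\begin{equation}\label{eq:kercoker}
\dim\Hh^s(Y\ot M)=\dim\ker\Delta^s+\dim\coker\Delta^{s-1},
\end{equation}
where $\Delta^r$ is the degree $r$ part of the map
\[
\Delta:\big(\Hh(Y)_1\oplus\Hh(Y)_2\big)\ot W\to\Hh(Y)_{12}\ot W,\qquad\Delta(u,v)=u-v-F\xi v .
\]
Here $\xi$ acts by right multiplication on the first tensor factor, and $F(\eta\ot w)=\sum_if_i\eta\ot e_iw$. Let $\Delta_0(u,v)=u-v$. By \eqref{eq:MV} for $Y$ itself, replacing $\Delta$ by $\Delta_0$ turns the right side of \eqref{eq:kercoker} into
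\begin{equation}\label{eq:untwisted}
\sum_j\dim\Hh^{s-dj}(Y)\,\dim W_j .
\end{equation}

\emph{Step 2: proper subgroups.} Let $Y=K\ot\kk[\QQ/\HH]$ with $\HH\ne\QQ$. By Shapiro's lemma and Lemma \ref{L:data}(iv), $\xi$ kills $\Hh(Y)_{12}$. So $\Delta=\Delta_0$, and $\dim\Hh^s(Y\ot M)$ equals \eqref{eq:untwisted}.

\emph{Step 3: the module $Y=K$.} Let $r\in\{s-1,s\}$. An element of $\ker\Delta^r$ is a family of elements $u_j\in N_1^{r-dj}\ot W_j$ and $v_j\in N_2^{r-dj}\ot W_j$ such that
\begin{equation}\label{eq:Ej}
u_j-v_j=F\xi v_{j-1}\qquad\text{for all }j .
\end{equation}
Since $\xi^2N=0$, the $j$th equation implies that
\begin{equation}\label{eq:xiv}
\xi u_j=\xi v_j\in(\xi N_1\cap\xi N_2)^{r+|\xi|-dj}\ot W_j\subseteq N^{r+|\xi|-dj}\ot W_j .
\end{equation}
For $j\ge1$ the degree here is negative, so $\xi v_j=0$. Given the equation with $j=1$, those with $j\ge2$ therefore say exactly that $u_j=v_j\in N^{r-dj}\ot W_j=0$.

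For $j\le0$ we have $\overline N^{\,r-dj}=0$ by \eqref{eq:s}. So the $j$th equation can be solved for any right side, and the solution is unique up to $N^{r-dj}\ot W_j$. Hence the solution space $\Sigma$ of the equations with $j\le0$ has dimension
\[
\sum_{j\le0}\dim N^{r-dj}\dim W_j=\dim\ker\Delta_0^r .
\]
By \eqref{eq:s} and \eqref{eq:xiv}, sending a solution to $\xi v_0$ defines a linear map $\Sigma\to\xi N^r\ot W_0$. This map is onto, since we may take any $u_0=v_0\in N^r\ot W_0$ and let the earlier components be zero.

The equation with $j=1$ has at most one solution, because $N^{r-d}=0$. It has a solution if and only if $F\xi v_0$ vanishes in $\overline N\ot W_1$. By \eqref{eq:inj}, this happens if and only if $\xi v_0$ lies in $\xi N^r\ot\big(W_0\cap\bigcap_i\ker e_i\big)$. Consequently,
\[
\dim\ker\Delta^r=\dim\ker\Delta_0^r-\dim(\xi N^r)\,\big(\dim W_0-\iota(W)\big).
\]
The map $\Delta^r$ is block triangular with diagonal part $\Delta^r_0$. There are finitely many diagonal blocks, and each has finite-dimensional kernel and cokernel. So $\Delta^r$ and $\Delta^r_0$ have the same index, and the cokernel drops in dimension by the same amount as the kernel. Put $c_0=\dim\xi N^s+\dim\xi N^{s-1}$, which is positive. Then \eqref{eq:kercoker} becomes
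\[
\dim\Hh^s(K\ot M)=\sum_j\dim\Hh^{s-dj}(K)\dim W_j-c_0\big(\dim W_0-\iota(W)\big).
\]

Combining Steps 2 and 3 proves the proposition, with $c$ equal to $c_0$ times a power of $p$, and with $\beta_j=\dim\Hh^{s-dj}(\mathsf eK)-c\,\delta_{j,0}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:wild}}

Choose an exact sequence $0\to\Omega^{1-s}\kk\to Y\to Y'\to0$ of $\QQ$-modules with $Y$ projective, and put $\sigma=\Omega^{1-s}\kk-Y+Y'\in a(\QQ)$. The long exact cohomology sequence shows that $\tau_\QQ(\sigma y)=\dim\Hh^s(y)$ for all $y\in a(\QQ)$.

By Lemma \ref{L:type}, there are modules $M,M_1,M_2,M_3$ of types $\Ws,X_1^*,X_2^*,X_3^*$, where the $X_i$ come from Proposition \ref{P:gadget}. Set
\[
\Vs=\Ind_\QQ^\GG M,\qquad x=\Ind_\QQ^\GG\big(\sigma\,\mathsf e\,K\,(M_1-M_2+M_3)\big)\in a(\GG).
\]
We evaluate $\tau_\GG(x\Vs^n)$ using \eqref{eq:frob} and \eqref{eq:mackey}. The element $\mathsf e$ kills the summands of $\Res\Vs$ that are induced from proper subgroups. What remains of $\Res\Vs^{\ot n}$ is a sum of $\nu^n$ modules of type $\Ws^{\ot n}$. Propositions \ref{P:gadget} and \ref{P:detect} now give
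\begin{equation}\label{eq:key}
\tau_\GG(x\Vs^n)=\nu^n\big(c\,\phi(n)+g_n\big),\qquad g_n=\sum_j\beta_j\,[z^j]\big(\chi(z)w(z)^n\big).
\end{equation}
Here the Laurent polynomials $w(z)$ and $\chi(z)$ are the graded dimensions of $\Ws$ and of $X_1^*-X_2^*+X_3^*$. The $g_n$ are integers, and $\sum g_nt^n$ is algebraic by Lemma \ref{L:diag}.

By \eqref{eq:key}, $\Phi(\nu t)$ is the sum of an algebraic series and a linear combination of series $\mm^\Us_\Vs(t)$. Since $\Phi$ is not D-algebraic, one of these series $\mm^\Us_\Vs(t)$ is not D-algebraic.

To pass to the invariants themselves, choose a prime $\ell>p$ that does not divide $\nu c$. Adding multiples of $\ell$ to the coefficients of $x$ yields an actual module $X$ with $X-x\in\ell\,a(\GG)$. Consider the faithful modules
\[
\Vs_1=\Vs\oplus(\kk\GG)^{\oplus\ell},\qquad\Vs_2=\Vs_1\oplus X^{\oplus\ell}.
\]
By the binomial theorem,
\begin{equation}\label{eq:polar}
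b_n:=\frac{\tau_\GG(\Vs_2^{n+1})-\tau_\GG(\Vs_1^{n+1})}{(n+1)\,\ell}=\sum_{j=1}^{n+1}\binom n{j-1}\frac{\ell^{j-1}}j\,\tau_\GG\big(X^j\Vs_1^{n+1-j}\big).
\end{equation}
As $\ell$ is odd, $\ell^{j-1}/j\in\ell\,\ZZ_{(\ell)}$ for $j\ge2$. So $b_n\in\ZZ_{(\ell)}$ and $b_n\equiv\tau_\GG(x\Vs^n)\pmod\ell$.

Suppose both $\mm^0_{\Vs_1}(t)$ and $\mm^0_{\Vs_2}(t)$ were D-finite. Then $(b_n)$ would be P-recursive, and so would the sequence $a_n=(\nu^{-n}b_n-g_n)/c$. But $a_n\in\ZZ_{(\ell)}$, and $a_n\equiv\phi(n)\pmod\ell$ by \eqref{eq:key}. This contradicts Lemma \ref{L:cong}. The proofs of Theorems \ref{T:wild} and \ref{T:main} are now complete. \qed

\subsection{Core series}

The same argument answers the question raised in \cite{Me}.

\begin{cor}\label{C:core}
Let $\GG$ be a $p$-group that is not cyclic, Klein four, dihedral, semidihedral or generalized quaternion. Over any field of characteristic $p$, there is a $\GG$-module $\Vs$ such that $\sum_n\dim\core(\Vs^{\ot n})\,t^n$ is not D-finite.
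\end{cor}

\begin{proof}
The dimension of the core is unchanged by extension of scalars, so we may work over $\FF_p$. Extend $\dim\core$ to an additive map $\tau':a(\GG)\to\ZZ$. With $x$ and $\Vs$ as in \eqref{eq:key}, put $x'=(\Omega^{-1}\kk)\,x$. Since $\dim\mathsf e=0$, we have $\dim x=0$. So \eqref{eq:core} gives
\[
\tau'(x'\Vs^n)=|\GG|\,\nu^n\big(c\,\phi(n)+g_n\big).
\]
The argument based on \eqref{eq:polar} used only the additivity of $\tau_\GG$. As $\ell$ does not divide $|\GG|$, it applies equally to $\tau'$ and $x'$.
\end{proof}

\begin{remark}
When $p=2$ and $\PP$ is nonabelian dihedral, semidihedral or generalized quaternion, Theorem \ref{T:main} shows that transcendental series occur, but it does not decide whether all the series are D-finite. If they are, then D-finiteness of all the Poincar\'e series of $\GG$ characterizes finite or tame representation type, just as rationality characterizes finite type.
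\end{remark}

\end{document}
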